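# A short proof of the Frank–Larson theorem on the Kronig–Penney model in a constant electric field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank and Larson proved that the Stark operator with a periodic array of δ-interactions has purely absolutely continuous spectrum outside an explicit arithmetic progression, provided the field is a rational multiple of $\pi^2$. We give a short proof of the full theorem. It replaces the asymptotic analysis of the Prüfer equations by one almost conserved quadratic form.

## 1. Introduction

For $F>0$ and $\lambda\in\mathbb R$, consider
$$
H=-\frac{d^2}{dx^2}-Fx+\lambda\sum_{n\in\mathbb Z}\delta(x-n)\qquad\text{in }L^2(\mathbb R).
$$
A *solution at energy $E$* is a continuous function $\psi$ with
$$
-\psi''-Fx\psi=E\psi\ \text{ on }\mathbb R\setminus\mathbb Z,\qquad \psi'(n+)-\psi'(n-)=\lambda\psi(n)\quad(n\in\mathbb Z). \tag{1}
$$
This equation is in the limit point case at $\pm\infty$, so $H$ is self-adjoint on its maximal domain [SS]. We write $e(t)=e^{2\pi it}$.

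**Theorem 1** (Frank–Larson [FL, Theorem 1.1 and Remark 1.2(3)]). *Let $\lambda\in\mathbb R$ and $F=\frac{\pi^2q}{3p}$, where $p,q$ are coprime positive integers. Then*
$$
\sigma_{ac}(H)=\mathbb R,\qquad \sigma_{sc}(H)=\emptyset,\qquad \sigma_{pp}(H)\subseteq\mathcal E:=\Big\{\lambda+\frac{\pi^2m}{3p}:m\in\mathbb Z\Big\}.
$$
*Moreover, $\lambda+\frac{\pi^2m}{3p}$ is not an eigenvalue if $\sum_{j=1}^{q}e\big((mj-pj^3)/q\big)=0$.*

**Previous work.** Ao [A] suggested that the spectral type depends on a resonance condition on $F$. Buslaev [B] predicted absolute continuity for rational $F/\pi^2$ by a non-rigorous argument. Perelman [P, §2.1] proved an analogous result for a class of less singular periodic potentials. Frank and Larson adapted her method to prove Theorem 1, and theirs is the only proof I know of.

That proof [FL, §§3, 5–7 and Appendix] uses Prüfer variables relative to Airy functions. It derives coupled second-order asymptotic equations for the radius and the angle across each resonant point $x\approx\pi^2l^2/F$. This requires stationary phase expansions with boundary terms and estimates for double exponential sums. The equations are then coarse-grained again, over $q$ resonances at a time. In a final summation, the logarithmically divergent terms are found to cancel.

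**What is new.** The contribution of this paper is the proof. It needs no asymptotic equation for the angle, no double exponential sums, no boundary terms in stationary phase, and neither coarse-graining. It has three steps.

1. Equation (1) reduces to a recursion $a_{n+1}\approx a_n+b_n\bar a_n$ with explicit coefficients $b_n$ (§2).
2. There is a sequence $B_n=O(n^{-1/4}\log n)$ with $B_n-B_{n+1}=b_n$ (§3). The arithmetic of $F$ enters only in this linear statement, which does not involve the solution.
3. The quantity $|a_n+B_n\bar a_n|^2+|B_na_n|^2$ is conserved up to an error whose sum converges (§4).

These steps prove the following statement.

**Proposition 2.** *Let $F>0$ and $\lambda,E\in\mathbb R$, and put*
$$
\kappa=\frac{\pi^2}{3F},\qquad s=\frac{E-\lambda}{F},\qquad \omega_l=e(sl-\kappa l^3).
$$
*Assume that*
$$
\sup_L|\omega_1+\dots+\omega_L|<\infty. \tag{2}
$$
*Then, for every nonzero solution of (1), $X^{-1/2}\int_0^X|\psi|^2\,dx$ has a finite positive limit as $X\to\infty$.*

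Theorem 1 then follows by a standard subordinacy argument, which we include in §5. We use no result of [FL]. That paper also contains effective equations for general $F$ and a theorem on a random model, which are not treated here.

The tools are classical. The substitution $a\mapsto a+B\bar a$ is of Harris–Lutz type [HL]. Lemma 3 is a regularized form of the Kuzmin–Landau argument. Lemma 4 is a smoothed form of van der Corput's use of Poisson summation, which [FL] applies with sharp cutoffs.

**Conventions.** Throughout, $x$, $n$ and $l$ are large and positive. Constants implied by $O$, $\lesssim$ and $\asymp$ may depend on $F,\lambda,E$ and on the solution under consideration.

## 2. The recursion

Put
$$
u(x)=\frac1\pi\sqrt{Fx+E-\lambda},\qquad \phi(x)=2\pi\kappa\,u(x)^3 .
$$
Then $x=3\kappa u^2-s$, $u'=1/(6\kappa u)$ and $\phi'=\pi u$. Set
$$
u_n=u(n),\qquad \varepsilon_n=\frac{\lambda}{2\pi u_n},\qquad b_n=i\varepsilon_ne^{2i\phi(n)}=\frac{i\lambda}{2\pi}\,\frac{e(2\kappa u_n^3)}{u_n}.
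$$
In particular, $b_n=O(n^{-1/2})$.

Let $\psi$ be a nonzero real solution of (1). With $k=\sqrt{Fx+E}$ and $h=k^{-1/2}$, define the Liouville–Green variable
$$
z=\psi/h+i(h\psi'-h'\psi).
$$
It never vanishes. Off the integers, (1) gives $(\operatorname{Re}z)'=k\operatorname{Im}z$ and $(\operatorname{Im}z)'=-(k+hh'')\operatorname{Re}z$. Since $hh''=O(x^{-5/2})$, these equations and the jump condition give
$$
\frac{z'}{z}=-ik+O(x^{-5/2}),\qquad z(n+)=z(n-)+\frac{i\lambda}{k(n)}\operatorname{Re}z(n-). \tag{3}
$$
From $k=\sqrt{\pi^2u^2+\lambda}=\pi u+\frac{\lambda}{2\pi u}+O(x^{-3/2})$ we get
$$
\frac{\lambda}{k(n)}=2\varepsilon_n+O(n^{-3/2}),\qquad 
\int_n^{n+1}k\,dx=\phi(n+1)-\phi(n)+\frac{\varepsilon_n+\varepsilon_{n+1}}2+O(n^{-3/2}).
$$
Define $a_n=e^{i\phi(n)+i\varepsilon_n/2}\,z(n-)\neq0$. By (3),
$$
\begin{aligned}
a_{n+1}&=e^{i\phi(n)-i\varepsilon_n/2}\,z(n+)\,\big(1+O(n^{-3/2})\big)\\
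&=e^{-i\varepsilon_n}(1+i\varepsilon_n)\,a_n+b_n\bar a_n+O(n^{-3/2})|a_n| .
\end{aligned}
$$
Since $e^{-i\varepsilon}(1+i\varepsilon)=1+\frac12\varepsilon^2+O(\varepsilon^3)$, we obtain
$$
a_{n+1}=\big(1+\tfrac12|b_n|^2\big)a_n+b_n\bar a_n+O(n^{-3/2})|a_n|. \tag{4}
$$

## 3. Two lemmas on the coefficients

Let $I_l=\{n:|u_n-l|\le1\}$, an interval of integers. For $n\in I_l$, the formulas for $u'$ and $\phi'$ give
$$
n\asymp l^2,\qquad u_{n+1}-u_n\asymp l^{-1},\qquad b_n=O(l^{-1}),\qquad b_{n+1}=e(u_n)b_n+O(l^{-2}). \tag{5}
$$

**Lemma 3.** *Let $J\subseteq I_l$ be an interval of integers. Suppose that $|g_n|\le1$ for $n\in J$, and that $|g_{n+1}-g_n|\le l^{-1/2}$ whenever $n,n+1\in J$. Then, uniformly in $J$ and $g$,*
$$
\Big|\sum_{n\in J}b_ng_n\Big|\lesssim l^{-1/2}\log l .
$$

*Proof.* Put $t_n=b_ng_n$, $\delta=l^{-1/2}$ and $d_n=1+\delta-e(u_n)$. Since $|d_n|^2=\delta^2+4(1+\delta)\sin^2(\pi u_n)$, we have
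$$
|d_n|\gtrsim\delta+\operatorname{dist}(u_n,\mathbb Z).
$$
Let $n,n+1\in J$. By (5), $t_n=O(l^{-1})$ and $t_{n+1}=e(u_n)t_n+O(l^{-3/2})$. Hence
$$
d_nt_n=t_n-t_{n+1}+O(l^{-3/2}).
$$
Also $d_{n+1}-d_n=O(l^{-1})$, so $d_n/d_{n+1}=1+O(l^{-1/2})$. Therefore
$$
t_n=\frac{t_n}{d_n}-\frac{t_{n+1}}{d_{n+1}}+O\Big(\frac{l^{-3/2}}{|d_n|}\Big).
$$
Sum this over all $n\in J$ except the last, whose term is $O(l^{-1})$. The differences telescope to $O(l^{-1/2})$. The points $u_n$ lie in $[l-1,l+1]$ with spacing $\asymp l^{-1}$, so the errors add up to at most a constant times
$$
l^{-3/2}\sum_{j=0}^{l}\frac1{\delta+j/l}\lesssim l^{-1/2}\log l.\qquad\square
$$

**Lemma 4.** *If (2) holds, there is a sequence $B_n$ with*
$$
B_n-B_{n+1}=b_n,\qquad B_n=O(n^{-1/4}\log n).
$$

*Proof.* Fix a smooth function $\chi:\mathbb R\to[0,1]$, supported in $[-\frac34,\frac34]$, with $\sum_{l\in\mathbb Z}\chi(\cdot-l)=1$. Put
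$$
S_l=\sum_n\chi(u_n-l)\,b_n .
$$
The summand is a smooth, compactly supported function of $x$, evaluated at $x=n$. Poisson summation and the substitution $x=3\kappa u^2-s$ give
$$
S_l=\frac{3i\kappa\lambda}{\pi}\sum_{\nu\in\mathbb Z}e(\nu s)\int\chi(u-l)\,e(\Phi_\nu(u))\,du,\qquad \Phi_\nu(u)=\kappa(2u^3-3\nu u^2).
$$

Suppose $\nu\ne l$. We have $\Phi_\nu'=6\kappa u(u-\nu)$, and $|u-\nu|\ge|l-\nu|/4$ on the support of the integrand. There $1/\Phi_\nu'$ and its first two derivatives are $O(l^{-1}|l-\nu|^{-1})$. Two integrations by parts bound the integral by $O(l^{-2}|l-\nu|^{-2})$. These terms therefore contribute $O(l^{-2})$ in total.

For $\nu=l$, use the identity
$$
\Phi_l(l+v)=-\kappa l^3+3\kappa lv^2+2\kappa v^3 .
$$
It shows that the term $\nu=l$ of the sum equals $\omega_l\int f(v)e(Tv^2/2)\,dv$, where $T=6\kappa l$ and $f(v)=\chi(v)e(2\kappa v^3)$. The function $f\in C_c^\infty$ does not depend on $l$. By Fresnel's formula,
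$$
\int f(v)\,e\Big(\frac{Tv^2}2\Big)dv=\frac{e(1/8)}{\sqrt T}\int\hat f(\xi)\,e\Big(-\frac{\xi^2}{2T}\Big)d\xi=\frac{e(1/8)}{\sqrt T}\big(f(0)+O(T^{-1})\big).
$$
Thus, with a constant $c$ independent of $l$,
$$
S_l=c\,l^{-1/2}\omega_l+O(l^{-3/2}).
$$
By (2) and Abel summation, $\sum_{l\ge L}S_l$ converges and is $O(L^{-1/2})$.

Now define
$$
B_n=\sum_l\Big(\sum_{j\ge n}\chi(u_j-l)\,b_j\Big).
$$
The inner sum vanishes for $l\le u_n-1$ and equals $S_l$ for $l\ge u_n+1$. At most two values of $l$ remain. For these, Lemma 3 applies with $g_j=\chi(u_j-l)$, whose increments are $O(l^{-1})$. Since $u_n\asymp n^{1/2}$, we get $B_n=O(n^{-1/4}\log n)$. Finally, $B_n-B_{n+1}=\sum_l\chi(u_n-l)b_n=b_n$. $\square$

## 4. Proof of Proposition 2

By taking real and imaginary parts, we may assume that $\psi$ is real. With $a_n$ from §2 and $B_n$ from Lemma 4, define
$$
Q_n=|a_n+B_n\bar a_n|^2+|B_na_n|^2=(1+2|B_n|^2)|a_n|^2+2\operatorname{Re}(B_n\bar a_n^2).
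$$
Then
$$
Q_n=|a_n|^2\big(1+O(n^{-1/4}\log n)\big). \tag{6}
$$

**The increment of $Q_n$.** Write $a=a_n$, $b=b_n$ and $B=B_{n+1}$, so that $B_n=B+b$. By (4),
$$
\begin{aligned}
|a_{n+1}|^2&=(1+2|b|^2)|a|^2+2\operatorname{Re}(b\bar a^2)+O(n^{-3/2})|a|^2,\\
\bar a_{n+1}^2&=\bar a^2+2\bar b\,|a|^2+O(n^{-1})|a|^2 .
\end{aligned}
$$
Substituting these into $Q_{n+1}$ gives
$$
\begin{aligned}
Q_{n+1}={}&\big(1+2|B|^2+2|b|^2+4\operatorname{Re}(B\bar b)\big)|a|^2+2\operatorname{Re}\big((B+b)\bar a^2\big)\\
&+4|B|^2\operatorname{Re}(b\bar a^2)+O(n^{-5/4}\log n)|a|^2 .
\end{aligned}
$$
The first line on the right is exactly $Q_n$. Divide by $Q_n$, use (6) and $|B|^2|b|=O(n^{-1}\log^2n)$, and take logarithms. This gives
$$
\log\frac{Q_{n+1}}{Q_n}=4\operatorname{Re}(b_ng_n)+O(n^{-5/4}\log^3n),\qquad g_n:=|B_{n+1}|^2\,\frac{\bar a_n}{a_n}. \tag{7}
$$

**Convergence.** For $n\in I_l$, Lemma 4 and (4) give
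$$
B_n=O(l^{-1/2}\log l),\qquad B_{n+1}-B_n=O(l^{-1}),\qquad a_{n+1}/a_n=1+O(l^{-1}).
$$
Consequently
$$
|g_n|\lesssim l^{-1}\log^2l,\qquad |g_{n+1}-g_n|\lesssim l^{-3/2}\log l .
$$
Apply Lemma 3 to $g_n/(Cl^{-1}\log^2l)$, with $C$ a large constant. For every interval $J\subseteq I_l$ we obtain
$$
\Big|\sum_{n\in J}b_ng_n\Big|\lesssim l^{-3/2}\log^3l .
$$
This bound is summable in $l$, and the intervals $\{n:l\le u_n<l+1\}\subseteq I_l$ partition the large integers. Hence $\sum_n b_ng_n$ converges. By (7), $\log Q_n$ converges. By (6), $|a_n|\to A$ for some $A\in(0,\infty)$, and then $|z(x)|\to A$ by (3).

**The $L^2$ norm.** On $(n,n+1)$, (3) gives $(z^2)'=-2ik(n)z^2+O(n^{-1/2})$. Since $z$ is bounded, integration shows that $\int_n^{n+1}z^2\,dx=O(n^{-1/2})$. Now $\psi^2=(|z|^2+\operatorname{Re}z^2)/(2k)$, so
$$
\int_n^{n+1}\psi^2\,dx=\frac{A^2+o(1)}{2\sqrt{Fn}} .
$$
Summing over $n$ gives $X^{-1/2}\int_0^X\psi^2\,dx\to A^2/\sqrt F$. $\square$

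## 5. Proof of Theorem 1

Here $\kappa=p/q$, so $\omega_{l+q}=e(qs)\,\omega_l$ and
$$
\sum_{l=1}^{Kq}\omega_l=(\omega_1+\dots+\omega_q)\sum_{j=0}^{K-1}e(jqs).
$$
Thus (2) holds whenever $qs=3p(E-\lambda)/\pi^2$ is not an integer, that is, whenever $E\notin\mathcal E$. It also holds if $qs=m\in\mathbb Z$ and $\omega_1+\dots+\omega_q=0$. In that case Proposition 2 excludes square integrable solutions, which proves the last assertion of the theorem.

For $E\notin\mathcal E$, Proposition 2 shows that all nonzero solutions have the same $L^2$ growth at $+\infty$, so none is subordinate. The remaining assertions follow from Gilbert–Pearson theory [GP, SS], as in [FL]. For completeness we prove the case we need, by the argument of Jitomirskaya and Last [JL].

We use the following basic facts of Weyl–Titchmarsh theory; see [EGNT] for a treatment that covers δ-interactions. Let $y_1(\cdot,\zeta)$ and $y_2(\cdot,\zeta)$ be the solutions at energy $\zeta$ with $y_1=y_2'=1$ and $y_1'=y_2=0$ at $x=\frac12$.

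* For $\operatorname{Im}\zeta>0$ there are numbers $m_\pm(\zeta)$ in the upper half-plane such that $\psi_\pm=y_1\pm m_\pm y_2$ is square integrable at $\pm\infty$. Moreover, $\operatorname{Im}m_+=\operatorname{Im}\zeta\int_{1/2}^\infty|\psi_+|^2dx$.
* The trace of the Weyl matrix, $M=(m_+m_--1)/(m_++m_-)$, is a Herglotz function. Its measure $\mu$ has the same null sets as the spectral resolution of $H$.
* As for any Herglotz function, the singular part of $\mu$ is concentrated on the set of $E$ where $\operatorname{Im}M(E+i\eta)\to\infty$ as $\eta\downarrow0$. The absolutely continuous part has density $\pi^{-1}\operatorname{Im}M(E+i0)$.

Fix $E\notin\mathcal E$. Write $f_j=y_j(\cdot,E)$, and let $\|\cdot\|_X$ be the norm of $L^2(\frac12,X)$. By Proposition 2 and polarization, the Gram matrix of $f_1,f_2$ divided by $X^{1/2}$ converges to a positive definite matrix. So, for large $X$ and uniformly in $\alpha,\beta\in\mathbb C$,
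$$
\|\alpha f_1+\beta f_2\|_X^2\asymp(|\alpha|^2+|\beta|^2)\,X^{1/2}. \tag{8}
$$
Take $\zeta=E+i\eta$ with $\eta>0$ small, and put $X=\eta^{-2}$. Variation of constants gives
$$
\psi_+(x)=f_1(x)+m_+f_2(x)+i\eta\int_{1/2}^x\big(f_1(x)f_2(t)-f_2(x)f_1(t)\big)\psi_+(t)\,dt .
$$
By Cauchy–Schwarz and the upper bound in (8),
$$
\|f_1+m_+f_2\|_X\le\big(1+2\eta\|f_1\|_X\|f_2\|_X\big)\|\psi_+\|_X\lesssim\|\psi_+\|_X .
$$
The lower bound in (8) now yields
$$
1+|m_+|^2\lesssim\eta\,\|\psi_+\|_X^2\le\operatorname{Im}m_+ .
$$
Hence $|m_+|\lesssim1$ and $\operatorname{Im}m_+\gtrsim1$ as $\eta\downarrow0$. Since $\operatorname{Im}m_->0$, both the numerator and the denominator of
$$
\operatorname{Im}M=\frac{(1+|m_-|^2)\operatorname{Im}m_++(1+|m_+|^2)\operatorname{Im}m_-}{|m_++m_-|^2}
$$
are comparable to $1+|m_-|^2$. Therefore $\operatorname{Im}M(E+i\eta)\asymp1$ as $\eta\downarrow0$, for every $E\notin\mathcal E$.

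It follows that the density of $\mu$ is positive almost everywhere, so $\sigma_{ac}(H)=\mathbb R$. The singular part of $\mu$ is concentrated on the closed countable set $\mathcal E$, so $\sigma_{sc}(H)=\emptyset$ and $\sigma_{pp}(H)\subseteq\mathcal E$. $\square$
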